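\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\db}{\bar\partial}

\title[Hyperk\"ahler groupoids in all dimensions]{Hyperk\"ahler metrics on symplectic groupoids:\\ existence and obstructions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

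\begin{abstract}
We show that every holomorphic symplectic groupoid over a compact Poisson manifold of K\"ahler type, of any dimension, is hyperk\"ahler near its identity section. The metric can be chosen to restrict to any given real-analytic K\"ahler metric on the base. Mayrand proved this for surfaces and asked whether a hyperk\"ahler structure exists over every K\"ahler manifold. We show that the answer is negative: in each dimension $n\ge3$ there is a non-compact K\"ahler Poisson manifold with a symplectic groupoid that has no compatible hyperk\"ahler structure on any neighbourhood of the identity section. In dimension two, we prove existence over every relatively compact open subset.
\end{abstract}

\maketitle

\section{Introduction}

A hyperk\"ahler structure on a manifold is determined by its three K\"ahler forms $(\omega_I,\omega_J,\omega_K)$, and $\omega_J+i\omega_K$ is a holomorphic symplectic form for $I$. By the work of Yau \cite{yau} and Beauville \cite{beauville}, a compact holomorphic symplectic manifold of K\"ahler type is hyperk\"ahler. On a non-compact one, it is natural to look first for a hyperk\"ahler structure near a submanifold. The basic result of this kind is due to Feix \cite{feix} and Kaledin \cite{kaledin}: a real-analytic K\"ahler metric on $X$ extends to a hyperk\"ahler metric near the zero section of $T^*X$.

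The cotangent bundle is the symplectic groupoid of the zero Poisson structure on $X$. Every holomorphic Poisson manifold $(X,\sigma)$ has a holomorphic symplectic local groupoid, which contains $X$ as a Lagrangian submanifold and whose germ along $X$ is unique \cite{CDW,lgsx,BX}. This led Mayrand \cite[\S1]{mayrand} to the following problem.

\begin{question}
Let $\G\rightrightarrows X$ be a holomorphic symplectic groupoid with $X$ K\"ahler. Must $\G$ be hyperk\"ahler near its identity section?
\end{question}

Mayrand gave a positive answer when $X$ is a compact surface. His method is to lift Hitchin's deformations of $(X,\sigma)$ \cite{hitchin} to the groupoid and build a twistor space from them. In higher dimensions it requires infinitely many terms of Hitchin's series to vanish identically, and he obtained this only in special cases. We know of no later progress on the question.

We show that the answer is `yes' for compact $X$ of every dimension, and `no' for general $X$ of every dimension $n\ge 3$. The positive answer has two new ingredients. First, the unwanted terms need only vanish in cohomology. Second, on a compact K\"ahler manifold they always do. The negative answer comes from a residue which relates the areas of rational curves lying in different symplectic leaves.

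\subsection{Statement of results}

Let $(M,\Omega)$ be a holomorphic symplectic manifold and $\iota:X\hookrightarrow M$ a complex Lagrangian submanifold. A hyperk\"ahler structure on a neighbourhood of $X$ is \defn{compatible} if $\omega_J+i\omega_K=\Omega$, and it \defn{induces} $\omega$ if $\iota^*\omega_I=\omega$.

By a \defn{family} of forms on $M$ (or on $X$) we mean complex forms depending on a parameter $\zeta$, defined for $(x,\zeta)$ in a neighbourhood of $X\times\{0\}$, real-analytic in $(x,\zeta)$ and holomorphic in $\zeta$. A \defn{deformation} of $\Omega$ is a family $\Omega_\zeta$ on $M$ with $\Omega_0=\Omega$, such that each $\Omega_\zeta$ is holomorphic symplectic for some complex structure.

\begin{maintheorem}\label{A}
Let $\omega$ be a real-analytic K\"ahler form on $X$. There is a compatible hyperk\"ahler structure near $X$ inducing $\omega$ if and only if there are a deformation $\Omega_\zeta$ of $\Omega$ and a family of $1$-forms $\alpha_\zeta$ on $X$ with $\alpha_0=0$ such that
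\[
\iota^*\Omega_\zeta=2i\zeta(\omega+d\alpha_\zeta).
\]
\end{maintheorem}

\begin{remark}
The first main theorem of \cite{mayrand} is the case where $\alpha_\zeta=0$ and $\zeta$ ranges over a disc independent of the point of $M$.
\end{remark}

A \defn{symplectic realization} of a holomorphic Poisson manifold $(X,\sigma)$ will mean a pair $X\subset(M,\Omega)$ as above with a holomorphic Poisson submersion $s:M\to X$ such that $s\circ\iota=\mathrm{id}$. A symplectic groupoid with its source map is an example.

\begin{maintheorem}\label{B}
Let $(X,\sigma)$ be a compact holomorphic Poisson manifold of any dimension, and $\omega$ a real-analytic K\"ahler form on $X$. Then every symplectic realization of $(X,\sigma)$ has a compatible hyperk\"ahler structure near $X$ inducing $\omega$.
\end{maintheorem}

\begin{example}
Theorem \ref{B} applies to every holomorphic Poisson structure on $\CP^n$ or on a flag manifold, with a homogeneous K\"ahler metric. For $\sigma\neq0$ on $\CP^n$, the result of \cite{mayrand} for surfaces covers $n=2$.
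\end{example}

For surfaces, compactness can be weakened.

\begin{maintheorem}\label{C}
Let $(X,\sigma)$ be a holomorphic Poisson surface, not necessarily compact, with a real-analytic K\"ahler form $\omega$, and let $X'\subset X$ be open and relatively compact. Then every symplectic realization of $(X,\sigma)$ has a compatible hyperk\"ahler structure near $X'$ inducing $\omega|_{X'}$.
\end{maintheorem}

In higher dimensions this fails, even if $\omega$ is not prescribed.

\begin{maintheorem}\label{D}
For every $n\ge3$ there is a Hausdorff holomorphic symplectic groupoid $\G\rightrightarrows X$, with $X$ a connected K\"ahler manifold of dimension $n$, such that no neighbourhood of the identity section has a compatible hyperk\"ahler structure. In fact, there is no such structure near a certain compact subset of $X$.
\end{maintheorem}

\begin{remark}
Hyperk\"ahler structures are real-analytic, so the analyticity of $\omega$ in Theorems \ref{A}--\ref{C} is necessary. It is not the cause of Theorem \ref{D}, since every K\"ahler manifold has a real-analytic K\"ahler form. Indeed, local potentials of a K\"ahler form $\omega$ differ by real-analytic functions, and the sheaf of such functions has no $H^1$. So $\omega-i\partial\db f$ is real-analytic for some smooth $f$. If $f'$ is real-analytic and close to $f$ in the Whitney topology, then $\omega+i\partial\db(f'-f)$ is real-analytic and K\"ahler. Both facts used here follow from \cite{grauert}.
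\end{remark}

\subsection{Future work}

Theorems \ref{C} and \ref{D} show that three is the least dimension in which there is an obstruction along a compact subset. We do not know whether one can take $X'=X$ in Theorem \ref{C}, because the structures that we construct over an exhaustion of $X$ need not agree. Our results are also local around the identity section, and say nothing about completeness.

\section{Twistor spaces and contractions}

\subsection{The twistor correspondence}

We use the following theorem, in the normalization of \cite[\S2.1]{mayrand}.

\begin{theorem}[{Hitchin--Karlhede--Lindstr\"om--Ro\v{c}ek \cite[\S3(F)]{HKLR}}]\label{hklr}
Let $Z$ be a complex manifold of dimension $2n+1$ with a surjective holomorphic submersion $\zeta:Z\to\CP^1$. Suppose that
\begin{enumerate}
\item[(a)] over $\C$ there is a holomorphic relative symplectic form $\Omega_\zeta$, and $\zeta^{-2}\Omega_\zeta$ extends as such a form over $\infty$;
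\item[(b)] there is an anti-holomorphic involution $\tau$ of $Z$ covering $\zeta\mapsto-1/\bar\zeta$, with $\tau^*\overline{\Omega_{-1/\bar\zeta}}=\zeta^{-2}\Omega_\zeta$.
\end{enumerate}
Then the $\tau$-invariant holomorphic sections with normal bundle $\OO(1)^{\oplus2n}$ form a pseudo-hyperk\"ahler manifold. The evaluation maps $\mathrm{ev}_\zeta$ from it to the fibres are local diffeomorphisms, and
\begin{equation}\label{pencil}
\mathrm{ev}_\zeta^*\Omega_\zeta=(\omega_J+i\omega_K)+2i\zeta\omega_I+\zeta^2(\omega_J-i\omega_K).
\end{equation}
\end{theorem}

\subsection{Contraction with a bivector}

For vectors $v_1,v_2$ of type $(1,0)$ put $i_{v_1\wedge v_2}=i_{v_2}i_{v_1}$, and extend linearly to bivectors. If $\kappa$ is a $(1,1)$-form, define the $(0,2)$-form
\[
q_\sigma(\kappa)=\tfrac12\,i_\sigma(\kappa\wedge\kappa).
\]
Thus $q_{v_1\wedge v_2}(\kappa)=i_{v_2}\kappa\wedge i_{v_1}\kappa$. The Poisson bivector of $\Omega=\sum dx_k\wedge dp_k$ is $\pi=\sum\partial_{p_k}\wedge\partial_{x_k}$.

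\begin{lemma}\label{algebra}
\begin{enumerate}
\item[(a)] If $\eta=\sum(dx_k\wedge A_k+B_k\wedge dp_k)$ with $A_k,B_k$ of type $(0,1)$, then
\[
\Omega+\eta+q_\pi(\eta)=\textstyle\sum(dx_k+B_k)\wedge(dp_k+A_k).
\]
\item[(b)] On a hyperk\"ahler manifold with $\Omega=\omega_J+i\omega_K$, we have $q_\pi(\omega_I)=-\frac14\bar\Omega$.
\item[(c)] On a complex $n$-manifold, $\eta\wedge i_\sigma\mu=(i_\sigma\eta)\mu$ for all $\eta$ of type $(2,0)$ and $\mu$ of type $(n,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition gives $q_\pi(\eta)=\sum B_k\wedge A_k$, which is (a). For (b), at any point we may take $\omega_I=\frac i2\sum(dx_k\wedge d\bar x_k+dp_k\wedge d\bar p_k)$, so that $A_k=\frac i2d\bar x_k$ and $B_k=-\frac i2d\bar p_k$. For (c), let $\sigma=v_1\wedge v_2$. The forms $\eta\wedge i_{v_2}\mu$ and $i_{v_1}\eta\wedge\mu$ vanish by type. Contracting the first with $v_1$ and the second with $v_2$ shows that both sides equal $i_{v_1}\eta\wedge i_{v_2}\mu$.
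\end{proof}

\section{Hyperk\"ahler metrics near Lagrangian submanifolds}

In this section we prove Theorem \ref{A}. Given a compatible hyperk\"ahler structure inducing $\omega$, the right side of \eqref{pencil} is a deformation with $\alpha_\zeta=0$. For the converse we glue a twistor space, following Feix \cite{feix} and Mayrand \cite{mayrand}. We insert a complexification of $X$ between the two halves, and apply Moser's argument \cite{moser} there to remove $d\alpha_\zeta$.

Let $\dim_\C X=n$, and let $\U\subset M\times\C$ be the domain of $\Omega_\zeta$. The form $d\zeta\wedge\Omega_\zeta$ on $\U$ is closed. Hence $\Theta=d\zeta\wedge\Omega_\zeta^n$ is closed; it is also decomposable and real-analytic, with $\Theta\wedge\bar\Theta\ne0$. So $\ker\Theta$ is the $(0,1)$-bundle of a complex structure on $\U$ with real-analytic holomorphic coordinates. For this structure $\Omega_\zeta$ is a holomorphic relative symplectic form, and the curves $\zeta\mapsto(x,\zeta)$ are holomorphic.

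Let $Y=X\times\bar X$, with $X$ embedded diagonally, and let $c(x,x')=(x',x)$. Real-analytic forms on $X$ extend uniquely to holomorphic forms near $X$ in $Y$, which we denote by the same letters. In particular, $\omega$ becomes holomorphic symplectic, and $c^*\bar\omega=\omega$.

\begin{lemma}\label{moser}
There is a holomorphic map $j$ from a neighbourhood of $X\times\{0\}$ in $Y\times\C$ to $\U$, commuting with the projections to $\C$, such that
\[
j_0(x,x')=\iota(x)\qquad\text{and}\qquad j_\zeta^*\Omega_\zeta=2i\zeta\omega.
\]
\end{lemma}

\begin{proof}
The map $(x,\zeta)\mapsto(\iota(x),\zeta)\in\U$ is real-analytic, and holomorphic in $\zeta$. So it extends to a holomorphic map $j'$ near $X\times\{0\}$ in $Y\times\C$. We have $j'_0(x,x')=\iota(x)$ and $j_\zeta'^*\Omega_\zeta=2i\zeta(\omega+d\alpha_\zeta)$, since these identities hold on $X$.

Near $X\times\{0\}$ the form $\omega+d\alpha_\zeta$ is non-degenerate. Define holomorphic vector fields $v_\zeta$ by $i_{v_\zeta}(\omega+d\alpha_\zeta)=-\partial_\zeta\alpha_\zeta$, and let $\varphi_\zeta$ be their flow in the complex time $\zeta$, with $\varphi_0=\mathrm{id}$. It is defined near $X\times\{0\}$. By Cartan's formula $\varphi_\zeta^*(\omega+d\alpha_\zeta)$ is independent of $\zeta$, so it equals $\omega$. Take $j_\zeta=j'_\zeta\circ\varphi_\zeta$.
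\end{proof}

In particular, $j$ is a local biholomorphism where $\zeta\neq0$. Fix $x\in X$, and choose $0<r<1$ such that $j$ is defined near $\{x\}\times\{|\zeta|\le r\}$. On the compact set $\{x\}\times\{r/3\le|\zeta|\le r\}$, the map $j$ is injective. So there is a $c$-invariant neighbourhood $B$ of $x$ in $Y$ such that $j$ is defined on $B\times\{|\zeta|<r\}$ and is an open embedding on $B\times\{r/3<|\zeta|<r\}$. Put
\begin{align*}
Z^0&=\big(\U\cap\{|\zeta|<r/2\}\big)\cup j\big(B\times\{r/3<|\zeta|<r\}\big),\\
Z^1&=B\times\{r/2<|\zeta|<2/r\}.
\end{align*}
Give $Z^1$ the relative form $2i\zeta\omega$ and the involution $\tau(y,\zeta)=(c(y),-1/\bar\zeta)$. They satisfy condition (b) of Theorem \ref{hklr}, because $\overline{2i(-1/\bar\zeta)}=2i/\zeta$.

Over $r/2<|\zeta|<r$, the map $j$ identifies $Z^1$ with $Z^0$ and matches the relative forms. Let $Z^\infty$ be $Z^0$ with the opposite complex structure and the projection $-1/\bar\zeta$. Attach it to $Z^1$ over $1/r<|\zeta|<2/r$ by $j\circ\tau$. We obtain a complex manifold $Z\to\CP^1$, which is Hausdorff because each of the three pieces is the full preimage of an open subset of $\CP^1$.

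The involution $\tau$ extends to $Z$ by exchanging $Z^0$ and $Z^\infty$. On $Z^\infty$ we define $\zeta^{-2}\Omega_\zeta$ to be the conjugate of the relative form of $Z^0$. Then all hypotheses of Theorem \ref{hklr} hold, and the fibre over $0$ is a neighbourhood of $X$ in $M$.

For $y\in B$, the section $\zeta\mapsto(y,\zeta)$ of $Z^1$ extends to a section $\ell_y$ of $Z$, using $j(y,\cdot)$ in $Z^0$ and $j(c(y),\cdot)$ in $Z^\infty$. It depends holomorphically on $y$. For $y\in B\cap X$, it is $\tau$-invariant and $\ell_y(0)=\iota(y)$.

\begin{lemma}
For $y\in B\cap X$, the normal bundle $N$ of $\ell_y$ is $\OO(1)^{\oplus2n}$.
\end{lemma}

\begin{proof}
Differentiating in $y$ gives a map $T_yY\otimes\OO\to N$, which is an isomorphism over $\C^*$. At $\zeta=0$ it kills the second summand of $T_yY=T_yX\oplus T_y\bar X$, by the formula for $j_0$. By symmetry, at $\infty$ it kills the first. It therefore factors through a generically invertible map $\OO(1)^{\oplus2n}\to N$. The form $\Omega_\zeta^n$ identifies $\det N$ with $\OO(2n)$, so the determinant of this map has no zeros.
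\end{proof}

Applying Theorem \ref{hklr} near $\ell_x$ and pushing forward by $\mathrm{ev}_0$, we get a germ at $x$ of a pseudo-hyperk\"ahler structure on $M$ with $\omega_J+i\omega_K=\Omega$. Pulling \eqref{pencil} back by $y\mapsto\ell_y$, $y\in B\cap X$, and using $\iota^*\Omega=0$, we find $2i\zeta\omega=2i\zeta\,\iota^*\omega_I$.

The pseudo-metric is therefore positive definite on $T_xX$, and so also on $JT_xX$. These two subspaces are orthogonal since $\iota^*\omega_J=0$. Hence they span $T_xM$, and the metric is positive definite near $x$.

Finally, the germ of $Z$ along $\ell_x$ is determined by $\U$ and $j$, independently of $r$ and $B$. So the structure constructed near $x$ also represents the germs constructed at nearby points of $X$. The germs thus form a section over $X$ of the sheaf of triples of $2$-forms on $M$. By paracompactness this section extends to a neighbourhood of $X$, which proves Theorem \ref{A}.

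\section{Hyperk\"ahler metrics on symplectic realizations}

\subsection{Lifting deformations}

Let $s:(M,\Omega)\to(X,\sigma)$ be a symplectic realization. After shrinking $M$, there is a holomorphic anti-Poisson map $t:M\to X$ with $t\circ\iota=\mathrm{id}$, such that functions pulled back by $s$ Poisson commute with functions pulled back by $t$ (see \cite[III \S1]{CDW} and \cite[\S4.1]{mayrand}). The deformation in the next proof is the one used in \cite[\S4.1]{mayrand}, where its main idea is attributed to Gualtieri; see also \cite[Proposition 6.3]{BG}.

\begin{proposition}\label{lift}
Let $\omega$ be a real-analytic K\"ahler form on $X$ and $\kappa_\zeta$ a family of $(1,1)$-forms with $\kappa_0=0$. Suppose that $\beta_\zeta=\kappa_\zeta+q_\sigma(\kappa_\zeta)$ has the form
\begin{equation}\label{goal}
\beta_\zeta=\zeta\omega+\zeta^2h+da_\zeta,
\end{equation}
where $h$ is a closed form independent of $\zeta$, and $a_\zeta=O(\zeta^2)$ is a family of $1$-forms. Then $M$ has a compatible hyperk\"ahler structure near $X$ inducing $\omega$.
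\end{proposition}

\begin{proof}
Consider the closed forms
\[
\Omega_\zeta=\Omega+s^*\beta_{i\zeta}-t^*\beta_{-i\zeta},
\]
and let $\eta=s^*\kappa_{i\zeta}-t^*\kappa_{-i\zeta}$. The properties of $s$ and $t$ give
\[
q_\pi(\eta)=s^*q_\sigma(\kappa_{i\zeta})-t^*q_\sigma(\kappa_{-i\zeta}),
\]
so $\Omega_\zeta=\Omega+\eta+q_\pi(\eta)$. Write this as in Lemma \ref{algebra}(a). Near $X\times\{0\}$, the forms $dx_k+B_k$, $dp_k+A_k$ and their conjugates are a coframe. So $\ker\Omega_\zeta$ defines an almost complex structure, which is integrable as $d\Omega_\zeta=0$. Thus $\Omega_\zeta$ is a deformation of $\Omega$. Moreover,
\[
\iota^*\Omega_\zeta=\beta_{i\zeta}-\beta_{-i\zeta}=2i\zeta\omega+d(a_{i\zeta}-a_{-i\zeta}),
\]
and Theorem \ref{A} applies with $\alpha_\zeta=(a_{i\zeta}-a_{-i\zeta})/(2i\zeta)$.
\end{proof}

\subsection{Compact Poisson manifolds}

Let $(X,\sigma,\omega)$ be as in Theorem \ref{B}, with $X$ connected of dimension $n$. We may assume $n\geq2$, since otherwise $\sigma=0$ and $\kappa_\zeta=\zeta\omega$ satisfies \eqref{goal}. Let $\Delta$ be the $\db$-Laplacian of $\omega$ and $G$ its Green operator. The next lemma is Hitchin's construction \cite[Theorem 1]{hitchin}, which extends a theorem of Goto \cite{goto}. We include a proof in the form that we need; the regularity argument follows \cite[\S4.3]{mayrand}.

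\begin{lemma}\label{hitchin}
For $\zeta$ in a disc around $0$, there are families of $(0,1)$-forms $a_\zeta=O(\zeta^2)$ and of harmonic $(0,2)$-forms $h_\zeta$ such that $\kappa_\zeta=\zeta\omega+\partial a_\zeta$ satisfies
\[
\beta_\zeta=\kappa_\zeta+q_\sigma(\kappa_\zeta)=\zeta\omega+h_\zeta+da_\zeta.
\]
\end{lemma}

\begin{proof}
By Schauder estimates and the holomorphic implicit function theorem, the equation
\begin{equation}\label{fixed}
u=G\,q_\sigma(\zeta\omega+\partial\db^*u)
\end{equation}
has a solution $u=O(\zeta^2)$ in the H\"older space $C^{2,1/2}$ of $(0,2)$-forms, holomorphic in small $\zeta$. Put $a=\db^*u$, $\kappa=\zeta\omega+\partial a$ and $\gamma=q_\sigma(\kappa)$. Let $h_\zeta$ be the harmonic part of $\gamma$; it is closed, and real-analytic in $(x,\zeta)$. Then
\[
(\Delta-\partial_\zeta\partial_{\bar\zeta})u=q_\sigma(\zeta\omega+\partial\db^*u)-h_\zeta.
\]
This is a real-analytic system in $(x,\zeta)$, and it is elliptic at $u$ for small $\zeta$ because $\kappa=O(\zeta)$. Hence $u$ is real-analytic \cite{morrey}.

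The Hodge decomposition of $\gamma$ is $\gamma=h_\zeta+\db a+\db^*G\db\gamma$, so it remains to prove that $\db\gamma=0$. Suppose that $\db\gamma=O(\zeta^N)$. Then $\db\kappa=-\partial\db a=-\partial\gamma+O(\zeta^N)$, and
\[
\db\gamma=i_\sigma(\kappa\wedge\db\kappa)=-i_\sigma(\kappa\wedge\partial\gamma)+O(\zeta^{N+1}).
\]
Since $\partial\kappa=0$, locally $\kappa=\sum\partial f_k\wedge d\bar z_k$. Then $\gamma=-\frac12\sum\{f_k,f_l\}\,d\bar z_k\wedge d\bar z_l$, and $i_\sigma(\kappa\wedge\partial\gamma)$ is a constant multiple of
\[
\textstyle\sum\{f_j,\{f_k,f_l\}\}\,d\bar z_j\wedge d\bar z_k\wedge d\bar z_l.
\]
This vanishes by the Jacobi identity. By induction on $N$, we get $\db\gamma=0$.
\end{proof}

The recursion \eqref{fixed} could a priori produce a harmonic term in every order. In fact only the quadratic one occurs. The argument is modelled on the derivation of the period quadric of a compact symplectic manifold in \cite{beauville}. Hitchin \cite{hitchin} found a related linear variation of periods when $\sigma$ is generically symplectic.

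\begin{proposition}\label{quadratic}
We have $h_\zeta=\zeta^2h$ for a form $h$ independent of $\zeta$.
\end{proposition}

\begin{proof}
Let $\eta$ be a holomorphic $2$-form on $X$. It is closed, and the holomorphic function $i_\sigma\eta$ is constant. As $\beta=\kappa+q_\sigma(\kappa)$ has only components of types $(1,1)$ and $(0,2)$,
\[
\beta^n=\kappa^n,\qquad\eta\wedge\beta^{n-1}=(n-1)\,\eta\wedge\kappa^{n-2}\wedge q_\sigma(\kappa).
\]
Also, $i_\sigma(\kappa^n)=n(n-1)\kappa^{n-2}\wedge q_\sigma(\kappa)$. Lemma \ref{algebra}(c) with $\mu=\kappa^n$ now gives the pointwise identity
\[
n\,\eta\wedge\beta^{n-1}=(i_\sigma\eta)\,\beta^n.
\]
When we integrate it over $X$, we may replace $\beta$ by the cohomologous form $\zeta\omega+h_\zeta$. Comparing types again and dividing by $\zeta^{n-2}$, we get
\[
n(n-1)\int_X\eta\wedge\omega^{n-2}\wedge h_\zeta=\zeta^2\,(i_\sigma\eta)\int_X\omega^n.
\]
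The left side is a non-degenerate pairing between holomorphic $2$-forms and harmonic $(0,2)$-forms: for $\eta=\bar h_\zeta$ it is a non-zero multiple of $\|h_\zeta\|_{L^2}^2$. So $h_\zeta/\zeta^2$ does not depend on $\zeta$.
\end{proof}

Thus \eqref{goal} holds, and Proposition \ref{lift} completes the proof of Theorem \ref{B}.

\subsection{Non-compact surfaces}

We now prove Theorem \ref{C}. By Theorem \ref{B}, we may assume that $X$ is connected and non-compact. Choose a connected, relatively compact open set $X''\supset\overline{X'}$ with smooth boundary. This boundary is not empty.

On $(0,2)$-forms we have $\Delta=\db\db^*$. Suppose that $\Delta u=0$ on $X''$ and $u=0$ on the boundary. Integrating by parts gives $\db^*u=0$, which on a surface means that $\bar u$ is holomorphic. Since it vanishes on the boundary, $u=0$. The Dirichlet problem for $\Delta$ is elliptic and self-adjoint, so it has a bounded solution operator $G:C^{0,1/2}\to C^{2,1/2}$.

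Solve \eqref{fixed} with this $G$. As before, $u=O(\zeta^2)$, and $u$ is real-analytic in the interior. With $a=\db^*u$ and $\kappa=\zeta\omega+\partial a$, we now have $\db a=\Delta u=q_\sigma(\kappa)$. So \eqref{goal} holds on $X''$ with $h=0$. Proposition \ref{lift}, applied to the realization $s^{-1}(X'')$, proves Theorem \ref{C}.

\section{A groupoid without hyperk\"ahler metrics}

This section proves Theorem \ref{D}. The idea is suggested by the fact that the area of the exceptional curve of an Eguchi--Hanson space can be read off at infinity (cf.\ \cite{kronheimer}). We arrange for five rational curves to share one surrounding shell. A residue on this shell will allow their areas at most two values, while their homology classes force at least three.

\subsection{The local model}

Let $F=T^*\CP^1$ be the minimal resolution of $\C^2/\pm1$, with exceptional curve $C$. The form $\theta=\frac12(z_1dz_2-z_2dz_1)$ is holomorphic on $F$, and $\Omega_F=d\theta$ is symplectic, with Poisson bivector $\sigma_F$. Multiplication by $\lambda\in\C^*$ on $\C^2$ induces an automorphism $\mu_\lambda$ of $F$. It fixes $C$ pointwise and multiplies $\theta$ by $\lambda^2$.

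Let $\nu=\max(|z_1|,|z_2|)$ and $F_r=\{\nu<r\}\subset F$. Choose a hermitian metric on $\OO(C)$ for which the canonical section has norm one outside a compact subset of $F_1$, and let $\rho$ be $-\frac12$ times its Chern form. Then $\rho$ is supported in $F_1$, is $\partial\db$-exact on $F\setminus C$, and
\[
\int_C\rho=1,\qquad\int_F\rho^2=-\tfrac12.
\]

\begin{lemma}\label{cohomology}
We have $H^1(F_r,\OO)=0$, and $H^1(F_r,T^*F)$ is spanned by $\rho$.
\end{lemma}

\begin{proof}
The image of $F_r$ in $\C^2/\pm1$ is Stein. So these groups are the stalks of the first direct images at the singular point, and can be computed on $F$. Write $\OO_F(j)$ for the pullback of $\OO(j)$ from $\CP^1$. Then $H^1(F,\OO_F(j))=\bigoplus_{i\ge0}H^1(\CP^1,\OO(j+2i))$, which is zero for $j=0,2$ and one-dimensional for $j=-2$. Now use the sequence $0\to\OO_F(-2)\to T^*F\to\OO_F(2)\to0$ and the fact that $\int_C\rho\neq0$.
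\end{proof}

Let $S=\{2<\nu<4\}\subset F$, with double cover $\tilde S\subset\C^2$. If $P$ is a polydisc and $\psi$ is a $\db$-closed $(0,1)$-form on $\tilde S\times P$, we define its \defn{residues} to be the functions on $P$ given by
\[
\mathrm{res}_{ij}(\psi)=\int_{\{\nu=3\}}z_1^iz_2^j\,\psi\wedge dz_1\wedge dz_2,\qquad i,j\ge0.
\]

\begin{lemma}\label{residues}
The residues are holomorphic, and $\psi$ is $\db$-exact if and only if they all vanish.
\end{lemma}

\begin{proof}
The Stein open sets $U_k=(\tilde S\cap\{|z_k|>2\})\times P$, $k=1,2$, cover $\tilde S\times P$. Write $\psi=\db f_k$ on $U_k$. By Stokes' theorem, $\mathrm{res}_{ij}(\psi)$ is a non-zero constant times the Laurent coefficient of $z_1^{-i-1}z_2^{-j-1}$ in the holomorphic function $f_1-f_2$. So it is holomorphic, and it vanishes if $\psi$ is exact. If all these coefficients vanish, then $f_1-f_2$ is the sum of a series with no negative power of $z_2$ and a series with no negative power of $z_1$. These are holomorphic on $U_1$ and $U_2$ respectively, so $\psi$ is exact.
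\end{proof}

\subsection{The groupoid}

Let $E$ be an elliptic curve and $(Q,\Omega_Q)$ the Kummer surface of $E\times E$. For $k=0,\dots,4$, the curve $\Gamma_k=\{(x,2kx):x\in E\}$ determines a smooth rational curve $C_k\cong E/\pm1$ in $Q$.

\begin{lemma}\label{areas}
For every K\"ahler class on $Q$, the areas of $C_0,\dots,C_4$ take at least three distinct values.
\end{lemma}

\begin{proof}
The blow-up of $E\times E$ at its $2$-torsion points is a double cover of $Q$. The K\"ahler class pulls back to the sum of a class $e\in H^2(E\times E,\R)$ and a combination of exceptional curves. All the $\Gamma_k$ pass through the same four $2$-torsion points, so $2\,\mathrm{area}(C_k)-\int_{\Gamma_k}e$ is independent of $k$. The integral is a quadratic polynomial in $k$ with leading coefficient $4\int_{\{x\}\times E}e$. This is positive, because for generic $x$ the last integral is the area of a curve in $Q$. So each value is taken at most twice.
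\end{proof}

Each $C_k$ is a $(-2)$-curve, so it contracts to a singularity $\C^2/\pm1$. The form $\Omega_Q$ lifts to an invariant symplectic form near $0\in\C^2$, by Hartogs' theorem. The equivariant Darboux theorem then identifies a neighbourhood of $C_k$ symplectically with some $F_r$. After multiplying $\Omega_Q$ by a large constant, we have open embeddings
\[
\phi_k:F_6\longrightarrow Q,\qquad\phi_k(C)=C_k,\qquad\phi_k^*\Omega_Q=\Omega_F.
\]

Choose bounded connected open sets $D,W\subset\C^{n-2}$ such that $D\cap W$ has five components $W_0,\dots,W_4$, with pairwise disjoint closures. For $n=3$ take a rectangle and a comb with five teeth; in general, multiply these by a polydisc. Let $V=\{1<\nu<5\}\subset F$, and define
\[
X=(Q\times D)\cup(V\times W),
\]
where $(z,w)\in V\times W_k$ is identified with $(\phi_k(z),w)\in Q\times W_k$. There is a submersion $w:X\to\C^{n-2}$. Two points of one fibre lie in a common piece, so $X$ is Hausdorff. It is a connected complex manifold of dimension $n$.

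\begin{lemma}
The manifold $X$ is K\"ahler.
\end{lemma}

\begin{proof}
Let $\omega_Q$ be a K\"ahler form on $Q$. Since $F_6$ retracts onto $C$ and $H^1(F_6,\OO)=0$, the form $\phi_k^*\omega_Q$ differs from a multiple of $\rho$ by an $i\partial\db$-exact form. Hence $\phi_k^*\omega_Q=i\partial\db f_k$ on $F_6\setminus C$. Take a partition of unity $\chi_0,\dots,\chi_4$ on $\C^{n-2}$ with $\chi_k=1$ on $W_k$. The form $i\partial\db\sum\chi_k(w)f_k$ on $V\times W$ and the form $\omega_Q$ on $Q\times D$ agree on the overlap. They define a closed real $(1,1)$-form on $X$ which is positive on the fibres of $w$. As $\bar V\times\bar W$ is a compact subset of $(F_6\setminus C)\times\C^{n-2}$, adding a large multiple of $i\partial\db|w|^2$ makes it positive.
\end{proof}

The forms $\Omega_Q$ and $\Omega_F$ glue to a closed holomorphic $2$-form $\Omega_X$ on $X$, which is symplectic on the fibres of $w$. Let
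\[
\G=\{(x,y,p)\in X\times X\times\C^{n-2}:w(x)=w(y)\},
\]
with $s(x,y,p)=x$, $t(x,y,p)=y$ and $(x,y,p)(y,y',p')=(x,y',p+p')$. The form
\[
\Omega=s^*\Omega_X-t^*\Omega_X+\textstyle\sum dw_i\wedge dp_i
\]
is symplectic and multiplicative. So $\G$ is a Hausdorff holomorphic symplectic groupoid, with identity section $x\mapsto(x,x,0)$.

\subsection{The obstruction}

Choose closed balls $\bar O_k\subset W_k$ with interiors $O_k$. Choose connected open sets $D'\Subset D$ and $W'\Subset W$ containing all of them. Suppose, for a contradiction, that $\G$ has a compatible hyperk\"ahler structure near the compact set
\[
(Q\times\overline{D'})\cup(\bar S\times\overline{W'})\subset X.
\]
The class of $\omega_I$ on $Q\times\{w\}$ is a K\"ahler class independent of $w\in D'$. Let $m_k>0$ be the area of $C_k$ in this class.

The groupoid has the charts $V\times V\times W\times\C^{n-2}$ and, through $\phi_k$, $F_6\times F_6\times W_k\times\C^{n-2}$. In these charts, put
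\[
g(z,\lambda,w)=(z,\mu_\lambda z,w,0).
\]
If $L$ is a small enough disc around $1\in\C$, then $g$ maps $S\times L\times W'$ and each $F_4\times L\times O_k$ into the domain of the hyperk\"ahler structure. We have $g^*\Omega=d\theta_\lambda$, where $\theta_\lambda=(1-\lambda^2)\theta$.

Using $\mu_\lambda^*$ on the second factor, identify
\[
g^*T^*\G=T^*F\oplus T^*F\oplus\OO^{2n-4}.
\]
The Poisson bivector $\pi$ of $\G$ becomes the direct sum of $\sigma_F$, $-\lambda^{-2}\sigma_F$ and a constant bivector. For $(0,*)$-forms with values in this bundle, define
\[
\langle\alpha\otimes\varphi,\alpha'\otimes\varphi'\rangle=2\pi(\alpha,\alpha')\,\varphi\wedge\varphi'.
\]
This pairing obeys the Leibniz rule for $\db$. On $(0,1)$-forms it is symmetric, and its quadratic form is $-4q_\pi$. Regard $\omega_I$ as a $T^*\G$-valued $(0,1)$-form, and let $\xi=(\xi_1,\xi_2,\xi_3)$ be its pullback by $g$. Then $\db\xi=0$, and Lemma \ref{algebra}(b) gives
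\begin{equation}\label{hk}
\langle\xi,\xi\rangle=g^*\bar\Omega=\db\bar\theta_\lambda.
\end{equation}

\begin{lemma}\label{fibre}
Let $w\in O_k$. There are $a,b\in\C$ with $a+b=m_k$ such that, for every $\lambda\in L$, the restriction of $\xi$ to $F_4\times\{(\lambda,w)\}$ is
\[
\xi=(a\rho,b\rho,0)+\db h
\]
for some smooth section $h$.
\end{lemma}

\begin{proof}
Lemma \ref{cohomology} gives such an expression with $a=\int_C\xi_1$ and $b=\int_C\xi_2$. These numbers do not depend on $\lambda$, because $\mu_\lambda$ is the identity on $C$. Their sum is $\int_Cg^*\omega_I=m_k$.
\end{proof}

\begin{lemma}\label{R}
There is a holomorphic function $R$ on $L\times W'$ such that
\[
R(\lambda,w)=\lambda^{-2}b^2-a^2
\]
whenever $w\in O_k$ for some $k$, where $a$ and $b$ are as in Lemma \ref{fibre}.
\end{lemma}

\begin{proof}
On $\tilde S$, the frame $dz_1,dz_2$ trivializes $T^*F$. So the components of $\xi$ have residues, which are holomorphic on $L\times W'$. Since $\rho=0$ on $S$, Lemma \ref{fibre} shows that they vanish on $L\times O_k$. Hence they vanish identically. By Lemma \ref{residues}, for each polydisc $P\subset L\times W'$ we can write $\xi=\db h$ on $\tilde S\times P$. Then
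\[
\psi=\bar\theta_\lambda-\langle h,\xi\rangle
\]
is $\db$-closed by \eqref{hk}, and $R=\frac12\mathrm{res}_{00}(\psi)$ is holomorphic on $P$.

The value of $R$ at a point can be computed from any primitive $h$ of $\xi$ on the corresponding copy of $\tilde S$. Indeed, two primitives differ by a holomorphic section $h_0$, and $\langle h_0,\xi\rangle=\db\langle h_0,h\rangle$ has no residues. In particular, $R$ is well defined on $L\times W'$.

Now let $w\in O_k$. Take $h$ as in Lemma \ref{fibre} and write $\xi_0=(a\rho,b\rho,0)$. The form $\psi'=\bar\theta_\lambda-\langle h,\xi+\xi_0\rangle$ is smooth on $F_4$ and equals $\psi$ on $S$. By \eqref{hk},
\[
\db\psi'=\langle\xi,\xi\rangle-\langle\xi-\xi_0,\xi+\xi_0\rangle=\langle\xi_0,\xi_0\rangle=-4(a^2-\lambda^{-2}b^2)\,q_{\sigma_F}(\rho).
\]
Since $i_{\sigma_F}\Omega_F=-1$, Lemma \ref{algebra}(c) gives $q_{\sigma_F}(\rho)\wedge\Omega_F=-\frac12\rho^2$. By Stokes' theorem,
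\[
R=\int_{\partial F_3}\psi'\wedge\Omega_F=2(a^2-\lambda^{-2}b^2)\int_{F_3}\rho^2=\lambda^{-2}b^2-a^2.\qedhere
\]
\end{proof}

Define holomorphic functions on $W'$ by
\[
B(w)=-\tfrac12\,\partial_\lambda R(1,w),\qquad A(w)=B(w)-R(1,w).
\]
On $O_k$ we have $A=a^2$ and $B=b^2$. Since $a+b=m_k$, it follows that
\[
(m_k^2-A-B)^2=4AB
\]
on $O_k$. As $W'$ is connected, this identity holds on all of $W'$, for each $k$. Evaluating at one point, we see that $m_0^2,\dots,m_4^2$ are roots of a single monic quadratic polynomial. So the positive numbers $m_k$ take at most two values. This contradicts Lemma \ref{areas} and proves Theorem \ref{D}.

\end{document}
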